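\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathcal{D}}
\newcommand{\N}{\mathcal{N}_\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dint}{\mathrm{d}}

\title{The random walk on heat balls -\\ A short proof of the logarithmic cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Deaconu and Herrmann proved that their random walk on heat balls, which solves the Initial-Boundary Value Problem for the heat equation, stops after $O(|\log\varepsilon|)$ steps on average in any $0$-thick domain. We prove this theorem by a short counting argument. The walk is placed on a Brownian path. With probability bounded below, each step uses up a fixed fraction of the remaining lifetime, and this can happen only $O(|\log\varepsilon|)$ times. The same count applies to $\beta$-thick domains for every $\beta<2$, and to the classical Walk on Spheres.
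\end{abstract}

\section{Introduction}

This paper concerns the cost of a Monte Carlo method for the Initial-Boundary Value Problem
\begin{equation}\label{eq:IBVP}
\left\{\begin{array}{ll}
\partial_t u(t,x)=\Delta_x u(t,x), & t>0,\ x\in\D,\\
u(t,x)=f(t,x), & t\ge 0,\ x\in\partial\D,\\
u(0,x)=f_0(x), & x\in\D,
\end{array}\right.
\end{equation}
where $\D$ is a bounded domain of $\R^d$, $d\ge1$, and the data are continuous and compatible. The value $u(t,x)$ is the average of the data at the point where a Brownian path, with time running down from $t$, leaves the space-time cylinder. A simulation has to come within a tolerance $\varepsilon$ of such a point, and its cost is the number of steps this takes.

The model for such methods is Muller's Walk on Spheres \cite{Muller} for Laplace's equation, which observes a Brownian path only when it leaves successive balls contained in $\D$. Motoo \cite{Motoo} bounded its mean number of steps by $C|\log\varepsilon|$ in convex domains, by means of a weighted Brownian occupation time. Kyprianou, Osojnik and Shardlow \cite{KOS} gave a short supermartingale proof, which also relies on convexity. General domains were treated by Binder and Braverman \cite{BB}. Let
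\[
H^s(A)=\inf\Big\{\sum_j r_j^s:\ A\subset\bigcup_j B(x_j,r_j)\Big\}
\]
be the Hausdorff content. For $0\le\beta\le d$, they call $\D$ \emph{$\beta$-thick}, with thickness $\kappa>0$, if
\begin{equation}\label{eq:thick}
H^{d-\beta}(B(z,r)\setminus\D)\ge\kappa\, r^{d-\beta},\quad\forall z\in\partial\D,\ \forall r\in\,]0,1[,
\end{equation}
and they obtain the logarithmic bound for $\beta<2$.

For the problem \eqref{eq:IBVP}, Deaconu and Herrmann \cite{DH} replaced spheres by heat balls. Their walk has recently served as a building block for Neumann problems \cite{Bao}. To describe it, write $\delta(x)$ for the distance from $x$ to $\partial\D$, and set
\[
\alpha(t,x)=\min\Big(t,\frac{e}{2d}\,\delta(x)^2\Big),\qquad
\psi_d(s)=\sqrt{\frac d2\,s\log\frac1s}.
\]
Let $(R_n)_{n\ge1}$ be i.i.d.\ with density $\psi_d(s)^d/(s\,\Gamma(d/2))$ on $]0,1[$; in \cite{DH} this law is sampled from uniform and Gaussian variables. Let $(V_n)_{n\ge1}$ be i.i.d., uniform on the unit sphere and independent of $(R_n)$.

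\medskip
\centerline{\bf ALGORITHM}
\smallskip
\noindent\fbox{\parbox{0.97\linewidth}{
{\bf Initialisation.} $(T_0,X_0)=(t,x)$.\\[3pt]
{\bf Step n.} With $\alpha_n=\alpha(T_n,X_n)$ and $r_n=2\sqrt{\alpha_n}\,\psi_d(R_{n+1})$, put
\[
T_{n+1}=T_n-\alpha_nR_{n+1},\qquad X_{n+1}=X_n+r_nV_{n+1}.
\]
{\bf Stop} at $\N=\inf\{n\ge0:\ \alpha_n\le\varepsilon\}$.
}}
\medskip

The main result of \cite{DH}, Theorem 4.2 there, is the following.

\begin{thm}[Efficiency result]\label{thm:main}
Let $\D\subset B(0,1)$ be a $0$-thick domain with thickness $\kappa$. Then $\N$ is almost surely finite, and there is a constant $C$, depending only on $d$ and $\kappa$, such that
\[
\E[\N]\le C|\log\varepsilon|,\quad\forall\varepsilon\in\,]0,1/2],\ \forall(t,x)\in\R_+\times\overline{\D}.
\]
\end{thm}

The proof in \cite{DH} adapts that of \cite{BB}, and we know of no other at this level of generality. It builds a submartingale from a supremum of Riesz potentials over a compact family of measures. The drift is bounded below through a dichotomy for these measures, quoted from \cite{BB}. A second moment estimate and a restarting argument then complete the proof.

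We use none of these tools. We follow instead the \emph{remaining lifetime} $Z_n$ of the walk, which decreases along every path. With probability bounded below, $Z_n$ is at most a constant times $\alpha_n$ while the next step lasts at least a constant times $\alpha_n$. Such a step multiplies $Z_n$ by a fixed factor smaller than $1$, and there is room for only $O(|\log\varepsilon|)$ such steps before the algorithm stops.

Two ingredients are classical. The embedding in a Brownian path is Muller's idea, and Lemma \ref{lem:exit} is the usual Gaussian estimate behind the exterior cone criterion for regular points. Comparing each step with a trial of fixed success probability is also done in \cite{KOS} for stable processes, where a success ends the walk. We have not met the count based on the remaining lifetime in earlier work.

Section \ref{sec:life} introduces the lifetime and Section \ref{sec:rate} counts the steps. These two sections contain the whole proof of Theorem \ref{thm:main}. Section \ref{sec:ex} treats other domains and the classical walk. For completeness, the appendix proves the error estimate of the algorithm, which plays no role in the theorem.

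\section{A lifetime associated to the random walk}\label{sec:life}

Let $W$ be a standard $d$-dimensional Brownian motion, started at $y$ under $\PP_y$, and let $\tau$ be its exit time from $\D$. Thickness enters the proof only through the next lemma.

\begin{lemma}\label{lem:exit}
Let $\D\subset B(0,1)$ be $0$-thick with thickness $\kappa$. There is $p=p(d,\kappa)>0$ such that
\begin{equation}\label{eq:exit}
\PP_y\big(\tau\le\delta(y)^2\big)\ge 2p,\quad\forall y\in\D.
\end{equation}
\end{lemma}

\begin{proof}
Write $\delta=\delta(y)\le1$, choose $z\in\partial\D$ with $\Vert z-y\Vert=\delta$, and put $E=B(z,\delta/2)\setminus\D$. A cube of side $a$ lies in a ball of radius $a\sqrt d$. Covering $E$ by cubes therefore gives $H^d(E)\le d^{d/2}|E|$, where $|E|$ is the Lebesgue measure. By \eqref{eq:thick}, $|E|\ge\kappa\,d^{-d/2}(\delta/2)^d$. Since $E\subset B(y,2\delta)$, the density of $W_{\delta^2}$ is at least $(2\pi\delta^2)^{-d/2}e^{-2}$ on $E$. Hence
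\[
\PP_y(\tau\le\delta^2)\ge\PP_y(W_{\delta^2}\in E)\ge\kappa\, e^{-2}(8\pi d)^{-d/2}=:2p.\qedhere
\]
\end{proof}

From now on $t>0$ and $x\in\D$, since otherwise $\N=0$. We have $\psi_d(s)^2<d/(2e)$ for $s\neq1/e$. By induction, almost surely $T_n>0$, $X_n\in\D$ and $0<r_n<\delta(X_n)$ for all $n$. The definition of $\alpha$ and the bound $\delta\le1$ also give
\begin{equation}\label{eq:alpha}
\min\big(T_n,\delta(X_n)^2\big)\le d\,\alpha_n\le2.
\end{equation}

We now realize the directions $V_n$ on a Brownian path. Start $W$ at $x$, independently of $(R_n)$. Let $(\mathcal G_s)$ be the filtration of $W$, with the whole sequence $(R_n)$ included in $\mathcal G_0$. Put $\sigma_0=0$ and, recursively,
\[
\sigma_{n+1}=\inf\{s\ge\sigma_n:\ \Vert W_s-X_n\Vert=r_n\},\qquad X_{n+1}=W_{\sigma_{n+1}},
\]
with $\alpha_n$, $r_n$ and $T_{n+1}$ given by the formulas of the algorithm. By the strong Markov property and scaling, $s\mapsto(W_{\sigma_n+r_n^2s}-X_n)/r_n$ is a standard Brownian motion independent of $\mathcal G_{\sigma_n}$. Let $\xi_{n+1}>0$ and $V_{n+1}$ be its exit time and exit point from the unit ball, so that
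\[
\sigma_{n+1}=\sigma_n+r_n^2\,\xi_{n+1},\qquad X_{n+1}=X_n+r_nV_{n+1}.
\]
The pairs $(\xi_n,V_n)$ are i.i.d.\ and independent of $(R_n)$, and $V_n$ is uniform on the sphere. Thus $(T_n,X_n)$ is the walk of the algorithm. Moreover $\sigma_n<\tau$ for all $n$, because $r_n<\delta(X_n)$.

The walk now carries two clocks: the time $T_n$ left to the algorithm, and the time $\tau-\sigma_n$ left to the Brownian path. Its \emph{remaining lifetime} is the smaller one,
\[
Z_n=\min(T_n,\ \tau-\sigma_n)>0.
\]
During step $n$ the first clock loses $\alpha_nR_{n+1}$ and the second loses $4\alpha_n\psi_d(R_{n+1})^2\xi_{n+1}$. Therefore
\begin{equation}\label{eq:drop}
Z_{n+1}\le Z_n-\alpha_nS_{n+1},\qquad\mbox{where}\quad S_n=\min\big(R_n,\ 4\psi_d(R_n)^2\xi_n\big).
\end{equation}
The variables $S_n$ are positive, with a common law depending only on $d$.

\section{Counting the steps of the algorithm}\label{sec:rate}

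\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $p$ as in \eqref{eq:exit}, and choose $c\in\,]0,1[$ such that $\PP(S_1<c)\le p$. Call step $n$ \emph{productive} if
\[
n<\N,\qquad \tau-\sigma_n\le\delta(X_n)^2\qquad\mbox{and}\qquad S_{n+1}\ge c.
\]
Let $K$ be the number of productive steps.

\medskip\noindent
\emph{Step 1. On average, a fixed proportion of the steps is productive.}
The event $\{n<\N\}$ is determined by $(R_k,V_k)_{k\le n}$. It therefore belongs to $\mathcal G_{\sigma_n}$ and is independent of $S_{n+1}$. The strong Markov property at $\sigma_n$ and \eqref{eq:exit} give
\begin{align*}
\PP(n\mbox{ is productive})&\ge\PP\big(n<\N,\ \tau-\sigma_n\le\delta(X_n)^2\big)-\PP\big(n<\N,\ S_{n+1}<c\big)\\
&\ge(2p-p)\,\PP(n<\N).
\end{align*}
Summing over $n\ge0$, we get $\E[K]\ge p\,\E[\N]$.

\medskip\noindent
\emph{Step 2. Every path has few productive steps.}
Let $n$ be productive. Then $Z_n\le d\,\alpha_n\le2$ by \eqref{eq:alpha}, and $0<Z_{n+1}\le Z_n-c\,\alpha_n$ by \eqref{eq:drop}. Since $\alpha_n>\varepsilon$, it follows that
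\[
c\,\varepsilon<Z_n\le2\qquad\mbox{and}\qquad Z_{n+1}\le\Big(1-\frac cd\Big)Z_n.
\]
The sequence $(Z_n)$ is decreasing. So if there is a $k$-th productive step, then $c\,\varepsilon<2(1-c/d)^{k-1}\le2e^{-c(k-1)/d}$. Hence $K\le1+\frac dc\log\frac{2}{c\,\varepsilon}$ almost surely.

\medskip\noindent
Together, the two steps yield
\[
\E[\N]\le\frac1p\Big(1+\frac dc\,\log\frac2{c\,\varepsilon}\Big).
\]
In particular $\N$ is almost surely finite. As $p$ and $c$ depend only on $d$ and $\kappa$, the right-hand side is at most $C(d,\kappa)|\log\varepsilon|$ for $\varepsilon\le1/2$.
\end{proof}

\section{Examples and extensions}\label{sec:ex}

\subsection{Domains with a thinner complement}

The proof above applies to every domain $\D\subset B(0,1)$ satisfying \eqref{eq:exit}. This includes domains which are not $0$-thick, such as a slit disc. To see it, we use the classical method of bounding a hitting probability by the potential of a Frostman measure.

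\begin{proposition}\label{prop:beta}
Let $\D\subset B(0,1)$ be $\beta$-thick with thickness $\kappa$, for some $\beta<2$. Then \eqref{eq:exit} holds with $p=p(d,\beta,\kappa)>0$. Consequently Theorem \ref{thm:main} holds for $\D$, with $C=C(d,\beta,\kappa)$.
\end{proposition}

\begin{proof}
Fix $y\in\D$ and a nearest point $z\in\partial\D$, and put $s=d-\beta$. Dilate the space so that $\delta(y)=1$. The compact set $E=\overline{B(z,1/2)}\setminus\D$ then satisfies $H^s(E)\ge\kappa2^{-s}$. Frostman's lemma \cite[Theorem 8.8]{Mattila} provides a measure $\mu$ carried by $E$ such that $\mu(B(w,r))\le r^s$ for all balls and $\mu(E)\ge c_dH^s(E)$, where $c_d>0$ depends only on $d$. (If $s=0$, take a Dirac mass.)

Let $g_\theta$ be the centered Gaussian density with covariance $\theta I$. For all $w\in\R^d$,
\[
g_\theta*\mu(w)=(2\pi\theta)^{-d/2}\int_0^\infty e^{-\lambda}\mu\big(B(w,\sqrt{2\theta\lambda})\big)\,\dint\lambda\le M\theta^{-\beta/2},
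\]
with $M=M(d,\beta)$. Since $\beta<2$, the function $v(h,w)=\int_0^hg_\theta*\mu(w)\,\dint\theta$ is continuous on $[0,1]\times\R^d$ and bounded by $M'=M/(1-\beta/2)$. It vanishes at $h=0$. As $E$ does not meet $\D$, it is smooth and satisfies $\partial_hv=\frac12\Delta v$ on $]0,1]\times\D$. It\^o's formula, localization and bounded convergence give
\[
v(1,y)=\E_y\big[v(1-(\tau\wedge1),W_{\tau\wedge1})\big]\le M'\,\PP_y(\tau\le1).
\]
On the other hand $E\subset B(y,2)$, so
\[
v(1,y)\ge c_d\,\kappa\,2^{-s}\int_0^1(2\pi\theta)^{-d/2}e^{-2/\theta}\,\dint\theta.
\]
These two inequalities prove \eqref{eq:exit}.
\end{proof}

For example, a bounded planar domain with connected complement is $1$-thick \cite{BB}. The walk on heat balls thus has logarithmic cost in every such domain contained in $B(0,1)$, however rough its boundary.

\subsection{The classical Walk on Spheres}

Fix $b\in\,]0,1[$ and consider the walk $X_{n+1}=X_n+b\,\delta(X_n)V_{n+1}$, stopped when $\delta(X_n)\le\varepsilon$. Here one clock is enough. Embed the walk in $W$ as before, and take
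\[
Z_n=\tau-\sigma_n,\qquad\alpha_n=\delta(X_n)^2,\qquad S_n=b^2\xi_n.
\]
Then \eqref{eq:drop} holds with equality, and $Z_n\le\alpha_n\le1$ at a productive step. Section \ref{sec:rate} applies with $\varepsilon^2$ in place of $\varepsilon$. With Proposition \ref{prop:beta}, this recovers the bound $O(|\log\varepsilon|)$ of Binder and Braverman for all $\beta<2$.

\appendix
\section{The approximation error}

The algorithm returns a point $(T_\varepsilon,X_\varepsilon)$ where the data are known. If $\delta(X_{\N})^2\le2d\varepsilon/e$, then $T_\varepsilon=T_{\N}$ and $X_\varepsilon$ is a point of $\partial\D$ nearest to $X_{\N}$. Otherwise $(T_\varepsilon,X_\varepsilon)=(0,X_{\N})$. The approximation $u^\varepsilon(t,x)$ is the expected value of the data $f$ or $f_0$ at this point. The following estimate corresponds to \cite[Proposition 4.1]{DH}, whose constant is likewise a bound on the first derivatives of $u$. The martingale argument is the one given there, and the mean value formula for heat spheres is classical \cite{Fulks}.

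\begin{proposition}[Convergence result]
Let $u$ be continuous on $[0,T]\times\overline{\D}$, of class $\mathcal C^{1,2}$ on $]0,T]\times\D$, and a solution of \eqref{eq:IBVP}. Then $u^\varepsilon\to u$ uniformly on $[0,T]\times\D$ as $\varepsilon\to0$. If moreover $|\partial_tu|\le L$ and $\Vert\nabla_xu\Vert\le L$, then $|u-u^\varepsilon|\le L\max(\varepsilon,\sqrt{2d\varepsilon/e})$.
\end{proposition}

\begin{proof}
\emph{Step 1. The mean value formula.} Let $0<a<\alpha(t,x)$. For $0<s<a$, the function
\[
k(s,y)=(4\pi s)^{-d/2}e^{-\Vert y\Vert^2/(4s)}-(4\pi a)^{-d/2}
\]
solves the heat equation and vanishes on the sphere of radius $\rho(s)=2\sqrt a\,\psi_d(s/a)$. Put
\[
I(s)=\int_{\Vert y\Vert<\rho(s)}k(s,y)\,u(t-s,x+y)\,\dint y.
\]
Then $I(a-)=0$. Also $I(0+)=u(t,x)$, because $\rho(s)\to0$ and $\rho(s)/\sqrt s\to\infty$ as $s\to0$. On the sphere, the outer normal derivative of $k$ equals $-(4\pi a)^{-d/2}\rho(s)/(2s)$. Green's formula therefore gives
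\[
I'(s)=\int_{\Vert y\Vert<\rho(s)}(u\Delta k-k\Delta u)\,\dint y=-\frac{\psi_d(s/a)^d}{s\,\Gamma(d/2)}\;\E\big[u(t-s,x+\rho(s)V_1)\big].
\]
Integrating over $]0,a[$ and letting $a\uparrow\alpha(t,x)$, we obtain $u(t,x)=\E[u(T_1,X_1)]$. Hence $u(T_n,X_n)$ is a bounded martingale.

\medskip\noindent
\emph{Step 2. Stopping.} For $n<\N$ we have $T_n-T_{n+1}\ge\varepsilon R_{n+1}$, and $\sum_nR_n=\infty$ almost surely. So $\N$ is finite in any bounded domain, and optional stopping gives
\[
u(t,x)-u^\varepsilon(t,x)=\E\big[u(T_{\N},X_{\N})-u(T_\varepsilon,X_\varepsilon)\big].
\]
The two points are joined by a segment in $[0,T]\times\overline{\D}$ whose relative interior lies in $]0,T]\times\D$ when $t>0$. It is either a spatial segment of length at most $\sqrt{2d\varepsilon/e}$, or a time segment of length $T_{\N}\le\varepsilon$. Uniform continuity of $u$ gives the first assertion, and the mean value inequality gives the second. The case $t=0$ follows in the same way by continuity.
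\end{proof}

\end{document}
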